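\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Res}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\title[Probing random walks]{Probing random walks: the bounded-probe conjecture and the square-root threshold for transience}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The probing random walk of Dembo, Huang and Sidoravicius moves on a finite subset of $\Z^d$ and enlarges it by releasing probes. Each probe is a simple random walk that adds the first missing site it meets. We prove their conjecture that a bounded number of probes per step suffices for transience when $d\ge3$, and for recurrence with at least one probe per step when $d=2$. In every dimension $d\ge2$ we obtain transience with at most one probe per step and only $t^{1/2+o(1)}$ probes by time $t$. The exponent $1/2$ is optimal among all adaptively growing graphs. In the plane, every strategy with at least $13$ probes per step is recurrent. For $d\ge3$, recurrence is possible with the average number of probes tending to infinity.
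\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
We identify a subset of $\Z^d$, $d\ge2$, with the subgraph it induces. The \emph{probing random walk} $(K_t,D_t)$ of \cite{DHS} starts from $K_0=0$ and $D_0=\{0\}$. At time $t$ the walker sends a finite number $m(t)$ of probes, one after another, with $m(0)\geq1$. A probe is a simple random walk on $\Z^d$ started at $K_t$ and stopped at its first site outside the current domain; that site is added to the domain. The resulting domain is $D_{t+1}$, and $K_{t+1}$ is a uniform neighbour of $K_t$ in $D_{t+1}$.

A \emph{strategy} decides, on the basis of the past, whether to send another probe. The number of probes sent before time $t$ is $|D_t|-1$. The probes just described are called \emph{unguided} in \cite{DHS}. A \emph{guided} probe instead adds a site of the walker's choice adjacent to the domain. Probes are unguided unless we say otherwise.

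A sample path is \emph{recurrent} if it visits $0$ infinitely often, and \emph{transient} otherwise. Almost surely, a transient path visits every site finitely often \cite[Lemma 1.2]{DHS}. The aim in \cite{DHS} is to achieve transience with few probes, or recurrence with many.

\subsection{Previous results}
Dembo, Huang and Sidoravicius proved the following \cite[Proposition 1.19]{DHS}.
\begin{itemize}
\item With guided probes, for $d\ge2$ and any $\epsilon>0$, one can have transience with $\limsup|D_t|/t\le\epsilon$, or recurrence with $\liminf |D_t|/t\ge1/\epsilon$.
\item With unguided probes and \emph{unbounded} $m(t)$, one can have transience for $d\ge3$ with $\limsup|D_t|/t\le c_d=2d\sum_{i<2d}1/i$, and recurrence for $d=2$ with $\liminf|D_t|/t$ arbitrarily large.
\end{itemize}
For unguided probes they asked whether $c_d$ can be made arbitrarily small, and whether one can obtain transience for $d=2$ and recurrence for $d\ge3$ \cite[Remark 1.20]{DHS}. They also made the following conjecture.

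\medskip
\noindent\textbf{Conjecture} \cite[Conjecture 1.21]{DHS}. \emph{There are an integer $\lambda_d$ and a strategy with $m(t)\le\lambda_d$ which is a.s.\ transient when $d\ge3$, and a.s.\ recurrent with $m(t)\ge1$ when $d=2$.}
\medskip

They asked further whether one may take $\lambda_d=1$, or constant $m(t)$.

To our knowledge these questions have remained open, and the results above are the best known for this model. The recent progress on growing graphs concerns growth that does not depend on the walk. Li and Park \cite{LiP} proved that such growth inside a recurrent network gives a recurrent walk, and that growth from a transient network gives a transient walk; Moumeni \cite{Mou} gave another proof for positive conductances. The recurrence statement fails for adaptive growth, by an example of Amir, Benjamini, Gurel-Gurevich and Kozma \cite{ABGK} in which the edges to be changed can be chosen.

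\subsection{New results}

\begin{mainthm}\label{A}
For every $d\ge2$ there is a strategy with $m(t)\in\{0,1\}$ such that, almost surely, the walk is transient and
\[
|D_t|=O\bigl(\sqrt t\,(\log t)^{90d^2+5}\bigr).
\]
\end{mainthm}

The power of $t$ cannot be lowered, even with guided probes and even outside the lattice. By a \emph{walk on an adaptively growing graph} we mean a process $(X_t,\Gamma_t)$, adapted to a filtration $(\F_t)$, with the following properties. The $\Gamma_t$ form a nondecreasing sequence of finite connected simple graphs, each with at least one edge and containing a fixed vertex $0$. Given $\F_t$, the vertex $X_{t+1}$ is a uniform neighbour of $X_t$ in $\Gamma_t$. Guided and unguided probing walks are examples, with $\Gamma_t=D_{t+1}$. Write $e(\Gamma)$ for the number of edges of $\Gamma$, so that $e(D_t)\le d|D_t|$.

\begin{mainthm}\label{B}
There is an absolute constant $C$ such that every walk on an adaptively growing graph satisfies
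\begin{equation}\label{eq:hit}
\E\,\inf\{t\ge0: X_t=0\text{ or }e(\Gamma_t)>n\}\le Cn^2\sqrt{\log n},\qquad n\ge2.
\end{equation}
For every $\beta>1/4$, almost surely on the event of transience, $e(\Gamma_t)(\log t)^\beta/\sqrt t\to\infty$.
\end{mainthm}

\begin{mainthm}\label{C}
Let $d=2$ and take any strategy with $m(t)\ge13$ for all $t$, for example $m(t)\equiv13$. Then $(K_t)$ can be coupled with a simple random walk $(S_t)$ on $\Z^2$ so that $K_t-S_t$ is almost surely eventually constant. In particular, the walk is almost surely recurrent.
\end{mainthm}

\begin{mainthm}\label{D}
For every $d\ge3$ there is a strategy such that, almost surely, the walk is recurrent and $|D_t|/t\to\infty$.
\end{mainthm}

Theorems \ref{A} and \ref{C} prove the conjecture, with $\lambda_d=1$ for $d\ge3$ and with constant $m(t)$ for $d=2$. Theorems \ref{A} and \ref{D} answer all the questions of \cite[Remark 1.20]{DHS}. Theorems \ref{A} and \ref{B} replace the linear number of probes used for transience in \cite{DHS}, guided or not, by $t^{1/2+o(1)}$, and show that this is optimal up to logarithmic factors. We do not settle the follow-up question about constant $m(t)\equiv\lambda$ when $d\ge3$, or when $d=2$ and $\lambda\le12$.

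\subsection{Notation}
We write $|x|$ for the Euclidean norm, $x_1,\dots,x_d$ for coordinates, and $e_1,\dots,e_d$ for the standard basis. Let $Q(x,r)=\{y\in\Z^d:\|y-x\|_\infty\le r\}$ and $Q(r)=Q(0,r)$. Constants $c,C\in(0,\infty)$ depend at most on $d$. Effective resistance with unit conductances is denoted by $\Res$; see \cite{LP} for the standard facts about it. We write $\tau_A$ and $\tau_A^+$ for the first time $t\ge0$, respectively $t\ge1$, at which a walk is in $A$.

\section{Transience with at most one probe per step}

The strategy works in stages. In each stage the walker grows many parallel paths at once, extending a path whenever it stands at its tip. Growing a single path would take so long that the walker would go back to the origin. With many paths, it is likely to complete one of them first, and the end of that path is the base of the next stage. A similar gain from branching makes once-reinforced walk transient on regular trees \cite{DKL}. Here only the winning path is continued, so there is enough room even in $\Z^2$.

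\subsection{Two estimates on a fixed graph}

\begin{lem}\label{lem:el}
Consider simple random walk $X$ on a finite connected graph.
\begin{enumerate}
\item[(i)] Let $A,B$ be disjoint and nonempty, and let $x\notin A$. With the convention $\Res(x,B)=0$ for $x\in B$,
\[
\PP_x(\tau_A<\tau_B^+)\le\frac{\max\{1,\Res(x,B)\}}{\Res(x,A)}.
\]
\item[(ii)] Let $x\ne z$. The probability that the walk from $x$ visits $z$ before its first visit to $x$ at a time $\ge T$ is at most $\sqrt T/\Res(x,z)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) An excursion from $x$ hits $A$ with probability $1/(\deg(x)\Res(x,A))$. This settles the case $x\in B$. If $x\notin B$, the event requires that the first excursion to hit $A\cup B$ hits $A$. This has probability $\Res(x,A\cup B)/\Res(x,A)\le \Res(x,B)/\Res(x,A)$.

(ii) Let $v(y)=\Res(x,z)\PP_y(\tau_z<\tau_x)$. This is the voltage of a unit current, so it changes by at most $1$ along each edge. It vanishes at $x$ and is harmonic off $\{x,z\}$. Hence the expected increment of $v(X_t)^2$ is at most $1$ while $X_t\ne z$, and $\E_xv(X_{T\wedge\tau_z})^2\le T$. The probability in question equals $\E_xv(X_{T\wedge\tau_z})/\Res(x,z)$, and Cauchy--Schwarz completes the proof.
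\end{proof}

\subsection{Definition of a stage}
Throughout this section, $j$ is an integer that is sufficiently large in terms of $d$. Put $\gamma=10d^2$ and
\[
L=2^j,\qquad \rho=j^6,\qquad k=j^{9\gamma},\qquad b=\lceil L^{1/4}\rceil,\qquad \ell=\lceil L/j^4\rceil,\qquad T=\lceil L^2/j^6\rceil .
\]
A state with walker at $o$ and domain $D$ is \emph{$j$-good} if the set $U=\{x\in D:x_1\ge o_1-2\rho\}$ satisfies
\[
U\subseteq Q(o,2\rho),\qquad |U|\le3\rho j^2,\qquad 0\notin U,\qquad \Res(0,U)\ge L/j .
\]

Stage $j$ starts from a $j$-good state. To describe and analyse it, we translate coordinates so that $o$ is the zero vector, and write $z_*$ for the original starting point of the walk. The letter $D$ denotes the current domain, and resistances are computed in $D$. The set $U$ always refers to the start of the stage. Let $H=\{x:x_1\le2\rho\}$.

The \emph{comb} is the tree consisting of the \emph{spine} $\{ve_2:0\le v\le20\rho k\}$ and the $2k$ \emph{teeth}
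\[
\{ue_1+10\rho i\,e_2:u\ge1\},\qquad i=1,\dots,2k .
\]
Its edges are oriented away from $o$. The \emph{core} consists of the spine and the first $b$ sites of each tooth. It has $h=20\rho k+2kb$ edges.

To \emph{try} an edge $(y,y')$ of the comb means to send one probe while the walker is at $y$. The edge becomes \emph{built} if $y'\in D$ after this probe, whether or not this probe added $y'$. Given the past, each try succeeds with probability at least $1/(2d)$. The \emph{length} $n_i$ of tooth $i$ is the number of its built edges, counting the edge that joins it to the spine. Its \emph{tip} is $n_ie_1+10\rho i\,e_2$.

The stage has three phases, and no probes are sent except as specified.

\smallskip
\noindent\emph{Phase 1.} Wait $T$ steps, and then wait until the walker is at $o$.

\smallskip
\noindent\emph{Phase 2.} List the edges of the core in order of their distance from $o$. Whenever the walker is at the tail of the first unbuilt edge, try that edge. The phase ends when the whole core is built, so that $n_i=b$ for all $i$.

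\smallskip
\noindent\emph{Phase 3.} Initially all teeth are \emph{alive}. Let $q$ be the current number of dead teeth. Whenever the walker is at the tip of a living tooth $i$, the stage ends in \emph{success} if $n_i=L+10\rho q$; otherwise we try the next edge of that tooth.

A \emph{run} starts when, in Phase 3, the walker reaches a living tip while no run is in progress. It lasts until the next visit to $H$ or the end of the stage. A run becomes \emph{long} when the walker stands at the tip of a living tooth of length $\ell$. If a long run returns to $H$, that tooth dies.

\smallskip
In any phase, the stage stops and \emph{fails} as soon as one of the following happens.
\begin{enumerate}
\item[(F1)] An edge has been tried $j^2$ times without being built.
\item[(F2)] For some $i$, more than $4d\max\{n_i,b\}$ probes have been sent from sites of tooth $i$.
\item[(F3)] A probe sent from $y$ adds a site that is not joined to $y$ by a path in $D\cap Q(y,\rho)$.
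\item[(F4)] The number of dead teeth reaches $k$.
\item[(F5)] The walker visits $z_*$.
\end{enumerate}

\begin{prop}\label{prop:stage}
From any $j$-good state, stage $j$ ends almost surely, uses at most $5kLj^2$ probes, and fails with probability at most $Cj^{-2}$. If it succeeds, it lasts at least $T$ steps and ends in a $(j+1)$-good state.
\end{prop}

\subsection{Proof of Proposition \ref{prop:stage}}

\subsubsection*{Step 1: the geometry before failure.}
Every site added in this stage is within $\ell^\infty$-distance $\rho$ of the source of its probe, which lies on the comb. So all new edges have both ends in $\{x_1\ge-2\rho\}$, and the resistance from $z_*$ to this half-space does not change. Hence
\begin{equation}\label{eq:back}
\Res(x,z_*)\ge L/j\qquad\text{for all }x\in D\text{ with }x_1\ge-2\rho .
\end{equation}

The initial domain lies in $H$, as do the sites added from the spine. Let $W_i$ be the set of sites outside $H$ added by probes from tooth $i$. The teeth are $10\rho$ apart, so the $W_i$ partition $D\setminus H$ and no edge joins two of them. In Phase 3 the tip of tooth $i$ lies in $W_i$.

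A run therefore stays in a single $W_i$ until it ends, and extends only tooth $i$. A tooth can grow beyond length $\ell$ only in a long run. So every living tooth has length at most $\ell$, except possibly the tooth of the current run. All lengths are at most $L+10\rho q<2L$.

In particular, only the edges of the comb truncated at $x_1=2L$ are ever tried. There are at most $5kL$ of them, so by (F1) at most $5kLj^2$ probes are sent. Between probes the walker moves on a fixed finite connected graph, and in Phase 3 there is always a living tip. Thus the stage ends almost surely.

In Phase 3 we have $|W_i|\le4dn_i$ by (F2). Consider the function equal to
\[
\min\Bigl\{1,\frac{x_1-2\rho}{n_i-6\rho}\Bigr\}
\]
on $W_i$ and to $0$ on the rest of $D$. It varies only along edges parallel to $e_1$ whose right endpoint is in $W_i$, so its Dirichlet energy is at most $|W_i|/(n_i-6\rho)^2$. Since $n_i\ge b$ and $b/\rho$ is large, Dirichlet's principle gives
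\begin{equation}\label{eq:tooth}
\Res\bigl(D\cap H,\;W_i\cap\{x_1\ge n_i-4\rho\}\bigr)\ge\frac{(n_i-6\rho)^2}{4dn_i}\ge\frac{n_i}{5d}.
\end{equation}

\subsubsection*{Step 2: success gives a good state.}
Suppose that the stage succeeds at the tip $o'$ of tooth $i$, of length $n=L+10\rho q$. Each dead tooth was last extended when fewer than $q$ teeth were dead, so its length is at most $n-10\rho$. The other living teeth have length at most $\ell\le n-10\rho$.

Let $\rho'=(j+1)^6\in[\rho,2\rho]$ and $U'=D\cap\{x_1\ge n-2\rho'\}$. It follows that $U'\subseteq W_i\cap\{x_1\ge n-4\rho\}$. The sites of $U'$ were added from sites of tooth $i$ with first coordinate in $[n-2\rho'-\rho,\,n-1]$. Therefore $U'\subseteq Q(o',2\rho')$ and $|U'|\le(2\rho'+\rho)j^2\le3\rho'(j+1)^2$. Finally $z_*\in H$, so $z_*\notin U'$, and \eqref{eq:tooth} gives $\Res(z_*,U')\ge L/(5d)\ge2L/(j+1)$. The final state is thus $(j+1)$-good. The duration is at least $T$ because of Phase 1.

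\smallskip
It remains to bound the probability of each type of failure. The stage stops at the first failure, so in each estimate we may use Step 1 up to that moment.

\subsubsection*{Step 3: failures (F1)--(F3).}
The probability of (F1) is at most $5kL(1-1/(2d))^{j^2}$.

If the $M$-th probe sent from tooth $i$ causes (F2), then $M>4db$ and fewer than $M/(4d)$ of these $M$ tries succeeded. By comparison with a binomial variable and Chernoff's bound, (F2) has probability at most $2k\sum_{M>4db}e^{-M/(16d)}$.

For (F3), consider a probe about to be sent from $y$, and put $A=D\cap Q(y,\rho)$. The sites of $A$ that were present at the start of the stage belong to $U$. The others were added from comb sites in $Q(y,2\rho)$. There are at most $10\rho$ such comb sites, and each has sent at most $2j^2$ probes. Thus $|A|\le23\rho j^2$.

For $d\ge2$, simple random walk on $\Z^d$ satisfies $\sup_x\PP(S_s=x)\le C/s$. So there is an integer $s\le C\rho j^2$ such that, from any starting point, $S_s\in A$ with probability at most $1/2$. Continue the path of the probe forever. It leaves $A$ within $sj^2$ steps, except with probability $2^{-j^2}$. By the maximal Azuma--Hoeffding inequality, it stays in $Q(y,\rho)$ during these steps, except with probability
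\[
2d\exp\bigl(-\rho^2/(2sj^2)\bigr)\le2d\,e^{-cj^2}.
\]
If both things happen, the probe stops before leaving $Q(y,\rho)$ and does not cause (F3). Summing over probes, (F3) has probability at most $CkLj^2e^{-cj^2}$.

All three bounds are $o(j^{-2})$.

\subsubsection*{Step 4: runs, and failure (F4).}
Suppose that the walker stands at the tip of a living tooth of length $n$, and let $n'>n$. We claim that, given the past,
\begin{equation}\label{eq:run}
\PP\left(\begin{array}{c}\text{before the next visit to $H$, either the stage ends}\\ \text{or the walker stands at the tip with length $n'$}\end{array}\right)\ge\Bigl(\frac n{n'}\Bigr)^{2\gamma}.
\end{equation}

Consider a try at length $n$ that does not end the stage. After it, the walker is at the tip or adjacent to it, and the domain stays fixed until the next visit to the tip or to $H$. By Lemma \ref{lem:el}(i) and \eqref{eq:tooth}, the probability that $H$ comes first is at most $5d/n$. The expected number of tries of this edge is at most $2d$. Hence the probability of returning to $H$ during the stage before standing at the tip with length $n+1$ is at most $\gamma/n$. Since $1-\gamma/u\ge(u/(u+1))^{2\gamma}$ for $u\ge b$, multiplying these bounds proves \eqref{eq:run}.

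Apply \eqref{eq:run} with $n=\ell$ and $n'=2L$ at the moment a run becomes long. Length $2L$ is never reached, so the run ends the stage before returning to $H$ with probability at least $(2j^4)^{-2\gamma}$. Failure (F4) requires $k$ long runs to return to $H$. Its probability is therefore at most
\[
\bigl(1-(2j^4)^{-2\gamma}\bigr)^k\le\exp(-4^{-\gamma}j^\gamma).
\]

We also need to bound the total number $N$ of runs. By \eqref{eq:run}, each run has conditional probability at least $4^{-\gamma}$ of doubling the length of its tooth or ending the stage. At most $2k(j+1)+1$ runs can do so. Hence
\begin{equation}\label{eq:N}
\E N\le4^\gamma\bigl(2k(j+1)+1\bigr)\le Ckj .
\end{equation}

\subsubsection*{Step 5: failure (F5).}
By Lemma \ref{lem:el}(ii) and \eqref{eq:back}, the probability of visiting $z_*$ in Phase 1 is at most $j\sqrt T/L\le2j^{-2}$.

Phase 2 starts with a probe from $o$ and uses at most $hj^2$ probes. Consecutive sources are joined by at most $h$ built edges. By Lemma \ref{lem:el}(i) and \eqref{eq:back}, the probability of visiting $z_*$ in Phase 2 is at most $hj^2\cdot hj/L=o(j^{-2})$.

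In Phase 3, the site $z_*$ cannot be visited during a run. The remaining time consists of at most $N+1$ \emph{gaps}. A gap starts just after the last probe of Phase 2 or at the end of a run. It lasts until the walker hits the set $B$ of living tips, and the domain is fixed meanwhile. Let $x$ be the position at the start of a gap. We claim that
\begin{equation}\label{eq:parallel}
\Res(x,B)\le2h+\ell/k\le2\ell/k .
\end{equation}

For the first gap, $x$ is in the core. For a later gap, $x\in H$ is adjacent to some $W_i$, so $x_1=2\rho$ and $x_2\ge9\rho$. Then $x\notin U$, so $x$ was added in this stage, from a site $y$ with $y_1\le3\rho<b$. This $y$ is in the core. Since (F3) has not occurred, $x$ is joined to $y$ by a path in $D\cap Q(y,\rho)$, which has at most $(2\rho+1)^d\le h$ edges.

Choose $k$ living teeth. For each of them take a simple path from $x$ to its tip, using only the connecting path just described, the core, and that tooth. Average the $k$ unit flows along these paths. The edges of the core and of the connecting path, at most $2h$ in number, carry flow at most $1$. The other edges used, at most $k\ell$ in number, carry flow $1/k$. Thomson's principle now gives \eqref{eq:parallel}.

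By Lemma \ref{lem:el}(i), \eqref{eq:back} and \eqref{eq:parallel}, each gap visits $z_*$ with conditional probability at most $2\ell j/(kL)$. By \eqref{eq:N}, the probability of (F5) in Phase 3 is at most
\[
(\E N+1)\frac{2\ell j}{kL}\le\frac{Cj^2\ell}{L}\le Cj^{-2}.
\]
This proves the proposition.\qed

\subsection{Proof of Theorem \ref{A}}
Fix a large $j_0$ such that the failure bounds of Proposition \ref{prop:stage} sum to at most $1/2$ over $j\ge j_0$. Put $L_0=2^{j_0}$. The strategy consists of successive \emph{trials}.

A trial begins by waiting until the walker is at a site of the domain with maximal first coordinate. We then send one probe at each of $L_0$ consecutive steps. With probability at least $(2d)^{-2L_0}$, each of these probes adds the site $K_t+e_1$ and the walker then moves there. In that case the domain ends in a bare segment of length $L_0$, and the state is $j_0$-good: the set $U$ consists of $2\rho+1$ sites of the segment, and $\Res(0,U)\ge L_0-2\rho$. We then perform stages $j_0,j_0+1,\dots$ in turn. If the segment is not produced, or if a stage fails, a new trial starts at the next time step. Clearly $m(t)\in\{0,1\}$.

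Given the past, each trial has probability at least $(2d)^{-2L_0}/2$ of never failing. So almost surely some trial consists of infinitely many successful stages. By (F5), the walk is transient.

If $t$ is in stage $j>j_0$ of this final trial, then $t\ge4^{j-1}/j^6$, by the duration of stage $j-1$. Thus $2^j\le2j^3\sqrt t$ and $j=O(\log t)$. The stages $j_0,\dots,j$ use at most
\[
\sum_{i\le j}5\,i^{9\gamma+2}2^i\le10\,j^{9\gamma+2}2^j=O\bigl(\sqrt t\,(\log t)^{9\gamma+5}\bigr)
\]
probes, and only finitely many were used before them.\qed

\section{The square root is necessary}

We use the expected hitting time of $0$ as a potential that changes with the graph. Changing potentials are used in \cite{ABGK}. Bounding their total change by rank-one updates and Cauchy--Schwarz parallels the treatment of exit times of growing sets by Bou-Rabee and Peres \cite{BP}. Here the required sum of resistances is bounded by counting spanning trees.

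\begin{lem}\label{lem:var}
Let $\{0\}=G_0\subset G_1\subset\dots\subset G_n$ be connected graphs, each obtained from the previous one by adding one edge, possibly with one new endpoint. Let $H_i(x)=\E_x\tau_0$ for simple random walk on $G_i$. Then
\[
\sum_{i=1}^n\max_{x\in G_{i-1}}|H_i(x)-H_{i-1}(x)|\le2n^2+2n^2\sqrt{e(1+\log n)} .
\]
\end{lem}

\begin{proof}
Call the $i$-th edge \emph{pendant} if it has a new endpoint, and a \emph{chord} otherwise. For a chord, let $r_i$ be the resistance between its endpoints in $G_{i-1}$. We first show that
\begin{equation}\label{eq:sumr}
\sum_{\text{chords}}r_i\le en(1+\log n).
\end{equation}

The pendant edges form a spanning tree of $G_n$. Select the $q$ chords with the largest values of $r_i$, and let $r_{(q)}$ be the least of these values. Add the selected chords to the tree in chronological order. By Kirchhoff's formula, adding an edge multiplies the number of spanning trees by one plus the previous resistance between its endpoints.

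When chord $i$ is added, the tree edges of index greater than $i$ form dangling subtrees and carry no current. The remaining edges belong to $G_{i-1}$. By Rayleigh monotonicity, the factor is therefore at least $1+r_i$. Each spanning tree of the final graph is obtained by deleting $q$ of its at most $n$ edges. Hence
\[
(1+r_{(q)})^q\le\binom nq\le(en/q)^q .
\]
So $r_{(q)}\le en/q$, and summing over $q$ gives \eqref{eq:sumr}.

Let $g_i$ be the inverse of the combinatorial Laplacian of $G_i$ with the row and column of $0$ deleted, extended by zero at $0$. We have
\[
H_i(x)=\sum_yg_i(x,y)\deg_i(y),\qquad 0\le g_i(x,y)\le g_i(y,y)=\Res_{G_i}(0,y)\le n .
\]
If the $i$-th edge $\{a,a'\}$ is pendant, with $a'$ new, then $g$ is unchanged on old vertices and $g_i(x,a')=g_{i-1}(x,a)$ for old $x$. Thus $H_i(x)-H_{i-1}(x)=2g_{i-1}(x,a)\in[0,2n]$.

If it is a chord, put $w=g_{i-1}(\cdot,a)-g_{i-1}(\cdot,a')$ and $u_i=w/\sqrt{1+r_i}$. The Sherman--Morrison formula gives
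\begin{equation}\label{eq:SM}
g_i(x,y)=g_{i-1}(x,y)-u_i(x)u_i(y).
\end{equation}
Consequently
\[
H_i(x)-H_{i-1}(x)=g_i(x,a)+g_i(x,a')-u_i(x)s_i,\qquad s_i=\sum_yu_i(y)\deg_{i-1}(y).
\]
The function $w$ is the voltage of a unit current from $a$ to $a'$, normalized by $w(0)=0$. Its oscillation is $r_i$, so $\|u_i\|_\infty^2\le r_i$.

Set $u_i(y)=0$ for $y\notin G_{i-1}$. Telescoping \eqref{eq:SM} on the diagonal, from the moment $y$ appears, gives $\sum_iu_i(y)^2\le n$. By Cauchy--Schwarz,
\[
\sum_is_i^2\le2n\sum_y\deg_n(y)\sum_iu_i(y)^2\le4n^3 .
\]
A second application of Cauchy--Schwarz, with \eqref{eq:sumr}, gives $\sum_i\|u_i\|_\infty|s_i|\le2n^2\sqrt{e(1+\log n)}$. The other terms contribute at most $2n$ per edge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\tau$ be the time in \eqref{eq:hit}. Conditioning on $\F_0$, we may assume $e(\Gamma_0)\le n$. If $e(\Gamma_t)\le n$, let $V_t(x)$ be the expected hitting time of $0$ from $x$ on the fixed graph $\Gamma_t$. Otherwise set $V_t=V_{t-1}$.

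On $\{t<\tau\}$ we have $\E[V_t(X_{t+1})\mid\F_t]=V_t(X_t)-1$. Since $V_t\ge0$, it follows that for every $M$,
\[
\E[\tau\wedge M]\le\E V_0(X_0)+\E\sum_{t<\tau\wedge M}\bigl|V_{t+1}(X_{t+1})-V_t(X_{t+1})\bigr| .
\]
The first term is at most $2n^2$. An increasing sequence of finite connected graphs containing $0$ can be refined to a sequence as in Lemma \ref{lem:var}. So the sum is at most $Cn^2\sqrt{\log n}$ on every sample path. Letting $M\to\infty$ proves \eqref{eq:hit}. The same bound holds starting from any time $s$, conditionally on $\F_s$.

Fix $\beta'\in(1/4,\beta)$ and put $n_i=\lceil2^{i/2}i^{-\beta'}\rceil$. For large $i$, split $[2^{i-1},2^i]$ into intervals of length $\lceil2Cn_i^2\sqrt{\log n_i}\rceil$ and apply Markov's inequality successively on these intervals. This gives
\[
\PP\bigl(X_t\ne0\text{ for all }t\in[2^{i-1},2^i],\ e(\Gamma_{2^i})\le n_i\bigr)\le2\exp\bigl(-c\,i^{2\beta'-1/2}\bigr),
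\]
which is summable. So, almost surely on the event of transience, $e(\Gamma_t)>n_i$ for all large $i$ and all $t\in[2^i,2^{i+1})$. As $\beta'<\beta$, the second assertion follows.
\end{proof}

\section{Thirteen probes per step in the plane}

Let $d=2$ and $m(t)\ge13$. Call step $t$ \emph{blocked} if some lattice neighbour of $K_t$ is missing from $D_{t+1}$. We show that only finitely many steps are blocked. To reach a site before the probes fill it, the walker has to approach it unusually fast. We measure the cost by one supermartingale, which combines a function of the walker's position with a sum over the domain. Summing a test function over the cluster is a standard device for internal diffusion limited aggregation \cite{LBG,JLS}.

In this section the process may start from any finite connected $D_0$ and any $K_0\in D_0$. All bounds are uniform in the initial state and the strategy, so they also apply from stopping times.

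\begin{lem}\label{lem:approach}
There are absolute constants $r\ge2$, $C$ and $\alpha>2$ with the following property. Let $z\in\Z^2$ and $|K_0-z|\ge R>r$. The probability that there is a time $t$ such that
\begin{itemize}
\item no step before $t$ is blocked, and $|K_s-z|<2R$ for all $s\le t$,
\item $|K_t-z|\le r$ and $z\notin D_t$,
\end{itemize}
is at most $CR^{-\alpha}$.
\end{lem}

\begin{proof}
Translate so that $z=0$. Put $\theta=0.31$ and $\epsilon=0.001$. The potential kernel $a\ge0$ of $\Z^2$ is harmonic off $0$ and satisfies
\[
a(x)=\tfrac2\pi\log|x|+\kappa+O(|x|^{-2})
\]
for a constant $\kappa$ \cite[Section 4.4]{LL}. Let $F(u)=e^{-\pi(u-\kappa)}$ for $u\ge u_0$, and continue $F$ by its tangent line for $u<u_0$. Choose $u_0$ so large that $F(0)\le\epsilon$. Then $F$ is convex, positive and decreasing. So $\varphi=F\circ a$ is subharmonic off $0$, takes values in $(0,\epsilon]$, and satisfies $\varphi(x)=|x|^{-2}+O(|x|^{-4})$.

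The function $\varphi_R=(\varphi-\epsilon/(4R^2))^+$ is also subharmonic off $0$. It vanishes for $|x|>CR$, so
\begin{equation}\label{eq:mass}
\sum_{x\in\Z^2}\varphi_R(x)\le2\pi\log R+C .
\end{equation}
Choose $r$, independently of $R$, so large that whenever $r<|x|<2R$,
\begin{equation}\label{eq:two}
\varphi_R(x)\ge(1-2\epsilon)|x|^{-2},\qquad \frac14\sum_{y\sim x}|y|^{-4}\le|x|^{-4}\exp\bigl(4.01\,|x|^{-2}\bigr).
\end{equation}
For the second inequality, note that by Taylor expansion its left side is $|x|^{-4}(1+4|x|^{-2}+O(|x|^{-4}))$.

Define
\[
\Phi(D)=\one_{\{0\notin D\}}\exp\Bigl(-\theta\sum_{y\in D}\varphi_R(y)\Bigr).
\]
This is nonincreasing in $D$. Suppose that $0\notin D$, and that a probe from $x\in D$ adds the site $Y$. Optional stopping gives $\E\varphi_R(Y)\ge\varphi_R(x)$. Since $e^{-u}\le1-(1-\epsilon)u$ on $[0,\epsilon]$,
\[
\E\,\Phi(D\cup\{Y\})\le\Phi(D)\exp\bigl(-\theta(1-\epsilon)\varphi_R(x)\bigr).
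\]
This holds trivially when $0\in D$. Apply it to the first $13$ probes sent at time $t$, and note that $13\theta(1-\epsilon)(1-2\epsilon)>4.01$. Writing $\F_t$ for the history before these probes, we get, on $\{r<|K_t|<2R\}$,
\begin{equation}\label{eq:Phi}
\E[\Phi(D_{t+1})\mid\F_t]\le\Phi(D_t)\exp\bigl(-4.01\,|K_t|^{-2}\bigr).
\end{equation}

Let $\sigma$ be the first time that $|K_t|\notin(r,2R)$. For $t\le\sigma$ we have $K_t\ne0$, and we set
\[
M_t=|K_t|^{-4}\,\Phi(D_t)\,\one_{\{\text{no step before $t$ is blocked}\}} .
\]
Given the probes sent at time $t$, an unblocked step is uniform on the four lattice neighbours. Hence \eqref{eq:two} and \eqref{eq:Phi} show that $M_{t\wedge\sigma}$ is a nonnegative supermartingale, with $M_0\le R^{-4}$. On the event in the lemma, $\sigma<\infty$ and $M_\sigma\ge cR^{-2\pi\theta}$ by \eqref{eq:mass}. The event therefore has probability at most $CR^{-\alpha}$, where $\alpha=4-2\pi\theta>2.05$.
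\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose first that $D_0$ contains all sites within Euclidean distance $r_1$ of $K_0$, where $r_1>r$ is an integer. Suppose that some step is blocked, and let $t$ be the first one. Choose a neighbour $z\notin D_{t+1}$ of $K_t$. Then $|z-K_0|>r_1$.

Let $R$ be the largest number of the form $2^i|z-K_0|$, $i\ge0$, that is at most $\max_{s\le t}|K_s-z|$. The event of Lemma \ref{lem:approach} occurs for the process started at the first time $s$ with $|K_s-z|\ge R$. For fixed $z$ and $i$ this is a stopping time. A union bound gives
\[
\PP(\text{some step is blocked})\le C\sum_{|w|>r_1}\ \sum_{i\ge0}(2^i|w|)^{-\alpha}.
\]
Since $\alpha>2$, we can fix $r_1$ so that this is at most $1/2$.

Now start from an arbitrary state, with the walker at $x$. Let $B$ be the $\ell^1$-ball of radius $2r_1$ about $x$. Consider the event that, in each of the next $|B|$ pairs of steps, two things happen. First, if $B$ is not yet filled, the first probe follows a shortest lattice path from $x$ to an $\ell^1$-nearest missing site. Second, the walker is back at $x$ after the two steps. This event has probability at least $p=4^{-(2r_1+1)|B|}$, and it leads to a state of the kind just treated.

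So for every $t$, the conditional probability given $\F_t$ that only finitely many steps are blocked is at least $p/2$. By L\'evy's zero--one law, this event has probability one.

Finally, construct the process from i.i.d.\ uniform lattice steps $\xi_1,\xi_2,\dots$, with $\xi_{t+1}$ drawn after the probes of time $t$. Put $K_{t+1}=K_t+\xi_{t+1}$ if this site is in $D_{t+1}$. Otherwise choose a uniform available neighbour, using independent randomness. This gives the correct law. With $S_t=\xi_1+\dots+\xi_t$, the difference $K_t-S_t$ changes only at blocked steps, so it is eventually constant. Almost surely $(S_t)$ visits every site of $\Z^2$ infinitely often, and hence so does $(K_t)$.
\end{proof}

\section{Recurrence with many probes for $d\ge3$}

We send probes in bursts and keep the domain fixed between them. For deterministic growth, recurrence criteria of this type appear in \cite{DHS2,Mou}. The lemma below needs no regularity of the boundary, which lets us apply it to the random domain.

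We use two known facts. The first is the standard lower bound for killed simple random walk on $\Z^d$ (see \cite{Bar}). For all large integers $R$, all $x,y\in Q(R)$, and all $s\in[R^2,2R^2]$ with the parity of $\|x-y\|_1$,
\begin{equation}\label{eq:hk}
\PP_x\bigl(S_s=y,\ S_u\in Q(2R)\text{ for all }u\le s\bigr)\ge cR^{-d}.
\end{equation}

The second is the inner bound in the shape theorem of Lawler, Bramson and Griffeath \cite{LBG}. Fix $\delta>0$. With probability tending to one, the cluster formed by $n$ probes from a single site, starting from an empty domain, contains all sites within distance $(1-\delta)(n/\omega_d)^{1/d}$ of that site. Here $\omega_d$ is the volume of the unit ball. If the same probe paths are used, a larger initial domain gives a larger final domain. So there is an integer $A=A(d)$ such that, for all large $R$ and any finite initial domain,
\begin{equation}\label{eq:idla}
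\PP\bigl(\text{after $AR^d$ probes from $x$ the domain contains }Q(x,4R)\bigr)\ge1/2 .
\end{equation}
Fix $R_0$ such that \eqref{eq:hk} and \eqref{eq:idla} hold for $R\ge R_0$.

\begin{lem}\label{lem:box}
Let $R\ge R_0$, and let $D$ be connected, with $Q(3R)\subseteq D$ and $|D|\le(A+1)R^d$. For $x\in Q(R)$ and integers $2\le n\le R^{d-2}$, simple random walk $X$ on $D$ satisfies
\[
\PP_x(\tau_0\le2R^2n)\ge cnR^{2-d}.
\]
\end{lem}

\begin{proof}
Let $P$ be the transition operator and $\pi$ the stationary distribution. Let $B$ be the set of sites of $Q(R)$ with the parity of $x$. Then $\pi$ is constant on $B$, and $\pi(B)\ge|B|/|D|\ge c$. By reversibility and Cauchy--Schwarz, for every $s\ge0$,
\[
\frac1{|B|}\sum_{y\in B}\PP_y(X_{2s}\in B)=\frac{\|P^s\one_B\|_{L^2(\pi)}^2}{\pi(B)}\ge\pi(B).
\]
Using \eqref{eq:hk} for the first $2R^2$ steps, we get $\PP_x(X_{2R^2l}\in B)\ge c_1>0$ for all integers $l\ge1$.

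Also by \eqref{eq:hk}, the walk from $y\in B$, killed on leaving $Q(2R)$, makes on average at least $cR^{2-d}$ visits to $0$ by time $2R^2$. Given that it hits $0$, the expected number of visits is at most the Green function of $\Z^d$ at the origin, which is finite. So $\PP_y(\tau_0\le2R^2)\ge c_2R^{2-d}$.

With $p=\PP_x(\tau_0\le2R^2n)$, the Markov property gives
\[
p\ge c_2R^{2-d}\sum_{l=1}^{n-1}\PP_x\bigl(\tau_0>2R^2l,\ X_{2R^2l}\in B\bigr)\ge c_2R^{2-d}(n-1)(c_1-p).
\]
Thus either $p\ge c_1/2$ or $p\ge c_1c_2nR^{2-d}/4$. As $nR^{2-d}\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The strategy proceeds in rounds $i=1,2,\dots$. At the start of round $i$, let $R$ be the least integer $\ge\max\{R_0,2i\}$ such that the walker is in $Q(R)$ and the domain has at most $R^d$ sites. Put $n=\lfloor R^{d-2}/i\rfloor\ge2$. The round lasts $2R^2n$ steps. We send $AR^d$ probes at its first step and none at its other steps.

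By \eqref{eq:idla}, with conditional probability at least $1/2$ the domain contains $Q(3R)$ after these probes. By Lemma \ref{lem:box}, the conditional probability of visiting $0$ in round $i$, endpoints included, is then at least $c/i$. L\'evy's extension of the Borel--Cantelli lemma shows that the walk is almost surely recurrent.

The number of probes in round $i$ is at least $Ai/2$ times its duration, and they are all sent at its start. Hence $|D_t|/t\to\infty$.
\end{proof}

\end{document}
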